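# Faster computation of representative families in set systems and linear matroids

Claude

*Autonomous unpublished manuscript*

## Abstract

Fomin, Lokshtanov, Panolan and Saurabh gave two algorithms that reduce a family of $t$ sets of size $p$ to a small $q$-representative subfamily: one for linear matroids and one for set systems. We improve both. Let $k=p+q$ and $N=\binom kp$.

For set systems we remove their trade-off between size and time. We deterministically compute a weighted representative family of size less than $3\sqrt k\,N$ in time $t\,(1-t^{-1/p})^{-q}\,2^{o(k)}$. For $p=q$ and $t=2^{k+o(k)}$, the time per input set drops from $1.415^k$ to $1.155^k$. The new running time is optimal, up to the factor $2^{o(k)}$, among algorithms based on input-independent separators.

For linear matroids over any field, we give a randomized algorithm that finds an unweighted representative family of size at most $N$ with $\tilde O(N^{2.251}+tN^{0.861})$ operations, and we extend it to weights. For large $t$ this is less than the size $tN$ of the matrix of minors that earlier methods write down.

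## 1. Introduction

Throughout, $p,q\ge1$, $k=p+q$ and $N=\binom kp$. The input is a list $\mathcal A$ of $t$ independent $p$-sets of a matroid, with weights $w(A)$.

A set $A$ *fits* a set $B$ if $A\cap B=\emptyset$ and $A\cup B$ is independent. A subfamily $\widehat{\mathcal A}\subseteq\mathcal A$ is *$q$-representative* if, whenever $|B|\le q$ and $A\in\mathcal A$ fits $B$, some $A'\in\widehat{\mathcal A}$ fits $B$ and has $w(A')\le w(A)$. The unweighted case has constant $w$, and the maximization version is symmetric. For *set systems*, that is, uniform matroids, "fits" just means "is disjoint from".

By theorems of Bollobás and Lovász [4, 5], set systems and linear matroids have representative families of size at most $N$. This bound is tight.

We write $\omega>2$ for any constant such that $n\times n$ matrices can be multiplied with $O(n^\omega)$ field operations. By [9, 10], every $\omega>9/4$ is admissible over every field. This fact is used only to obtain numerical exponents.

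### 1.1 Previous results

**Set systems.** Theorem 2 of [1] gives, for each $x\in(0,1)$, a representative family over a universe of size $n$ with

$$
\text{size }\ x^{-p}(1-x)^{-q}\,2^{o(k)}
\qquad\text{in time}\qquad
t\,(1-x)^{-q}\,2^{o(k)}\log n. \tag{1}
$$

Shachnai and Zehavi [2] obtained this trade-off independently. The factor $2^{o(k)}$ in [1] is $2^{O(k/\log\log k)}$. Near-optimal size is attained at $x=p/k$ and costs about $(k/q)^q$ per input set.

Nederlof [3] bypassed this computation for $k$-Path by maintaining implicit representations, at cost $2^{k+o(k)}\log n$ per operation. That does not speed up the reduction of an explicit family. He leaves near-linear-time reduction open, even for set systems [3, Question 1].

**Linear matroids.** For a linear matroid of rank $k$, Theorem 1 of [1] finds a representative family of size at most $N$ with $O(tNp^\omega+tN^{\omega-1})$ field operations. It computes a column basis of an $N\times t$ matrix of minors. Substituting the randomized column-basis algorithms of [6, 7, 8] gives

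$$
(tN+N^\omega)^{1+o(1)}\,k^{O(1)}. \tag{2}
$$

To my knowledge, these are the best bounds known for the two problems.

### 1.2 New results

We use a word RAM in which an element, a weight or an address fits in a word. Put

$$
R=\frac{2k^k}{p^pq^q}.
$$

The standard estimate $N\ge\sqrt{k/(8pq)}\cdot k^k/(p^pq^q)$ [17, Ch. 10, Lemma 7] gives $R<3\sqrt k\,N$.

**Theorem A (set systems).** Given $t>R$ weighted $p$-sets, a deterministic algorithm finds a $q$-representative subfamily of size at most $R$ in time

$$
t\,\bigl(1-t^{-1/p}\bigr)^{-q}\cdot 2^{O(k^{3/4}\log k)}.
$$

This improves the whole trade-off (1), and also its repeated use with varying $x$. Indeed, put $x_0=t^{-1/p}$. The size bound in (1) is below $t$ only if

$$
x\ge x_0(1-x_0)^{-q/p}>x_0 .
$$

So Theorem A reaches size $3\sqrt k\,N$ in less time than (1) needs to guarantee any reduction. The gap is exponential in $k$ whenever $p/k\in(0,1)$ and $(\log t)/k$ are fixed. Section 3 proves a matching lower bound for separator algorithms.

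For the second theorem, let

$$
\theta=\tfrac34\log_23-\tfrac12=0.68872\ldots
$$

The notation $\tilde O$ hides factors polynomial in $k$, $\log t$ and $\log(1/\delta)$, where $\delta$ is the error probability.

**Theorem B (linear matroids).** Let a matroid of rank $k=p+q$ be given by a matrix with $k$ rows over any field. Let $\mathcal A$ consist of $t$ independent $p$-sets whose weights take $L$ distinct values. With probability at least $1-\delta$, a $q$-representative subfamily of size at most $N$ can be found with

$$
\tilde O\bigl(N^\omega+\min(L,N)\,N^{\theta\omega}+t\,N^{\theta(\omega-1)}\bigr)
$$

field and word operations. In particular, the cost is

- $\tilde O(N^{2.251}+tN^{0.861})$ in the unweighted case, and more generally for $L\le N^{0.7}$;
- $\tilde O(N^{2.55}+tN^{0.861})$ for arbitrary weights.

The following table illustrates the gains. Lower-order factors in running times are omitted.

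| Setting | Previous | New |
|---|---|---|
| Set systems, output size | $2^{O(k/\log\log k)}N$ in (1) | $3\sqrt k\,N$ |
| Set systems, time for $p=q$, $t=2^{k+o(k)}$ | $2.829^k$ | $2.310^k$ |
| Linear matroids, cost per set for large $t$ | $N^{1.251}$ in [1]; $N$ in (2) | $N^{0.861}$ |

**Limits.** Theorem A is not near-linear in general, so Nederlof's question remains open. Theorem B is randomized. It beats (2) polynomially for $t\ge N^{\omega-1+\varepsilon}$ in the unweighted case, and for $t\ge N^{1.55}$ with arbitrary weights. It does not improve the term $N^\omega$. No new bound for $k$-Path is claimed.

### 1.3 Ideas and credit

The algorithm behind (1) offers each set to all separators containing it, and each separator keeps its lightest set. Sparse separators are cheap to fill but too numerous. We fill a table of sparse separators and convert it, one coordinate at a time, into a table of optimal separators. The conversion never returns to the input list. We then keep only the sets that occupy many cells.

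Hashing into blocks comes from [14, 1]. Coordinatewise processing is the idea of Yates's algorithm, and Nederlof [3] updates product tables one block at a time. Our pseudorandom lists are in the spirit of the balanced families of [15]. The final count is an algorithmic form of Tuza's set-pair inequality [16]. The new steps are the conversion between densities and its combination with that count.

Theorem B uses Karger's matroid sampling [12] and a Freivalds-type span test, as in [11]. It batches the tests by matrix multiplication, in the spirit of [13]. The new point is that in echelon form the vector of all minors is a bilinear function of two vectors of length only about $N^\theta$.

## 2. Set systems: proof of Theorem A

Order $\mathcal A$ by increasing weight, breaking ties by input position. Call $A\in\mathcal A$ *essential* if there is a set $B$ with $|B|\le q$ such that $A$ is the first member of $\mathcal A$ disjoint from $B$. Such a $B$ is a *witness* for $A$. Two facts are immediate:

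1. A subfamily that contains all essential members is $q$-representative.
2. An essential member stays essential in every subfamily that contains it.

In this section $K$ denotes a quantity bounded by $2^{O(k^{3/4}\log k)}$. Its value may change from line to line.

**Proposition 1.** Let the universe be $[n]$ with $n=12k^{p+1}$. Let $x\in[1/k,\,1-1/k]$ be a multiple of $1/k^2$. Given $t$ weighted $p$-sets, one can deterministically find at most $R$ of them, including all essential ones, in time

$$
K\,(t+x^{-p})\,(1-x)^{-q}.
$$

We prove this in Sections 2.1–2.4 and deduce Theorem A in Section 2.5. Fix a prime $s$ with $k^{1/4}\le s\le4k^{1/4}$, and put

$$
a=\Big\lfloor \frac ps+4\sqrt k\Big\rfloor,\qquad
c=\Big\lfloor \frac qs+4\sqrt k\Big\rfloor,\qquad
\eta=\frac1{4s},\qquad y=\frac pk .
$$

Both $a+c$ and $s\sqrt k$ are $O(k^{3/4})$.

### 2.1 Hashing

Let $\mathcal P$ be the set of the first $16k^2\lceil\log_2n\rceil$ primes. Let $u=\max\mathcal P$, so that $u=k^{O(1)}$, and let $V=\{0,\dots,u-1\}$. Using base-$s$ digits, regard $V$ as a subset of $\mathbb F_s^d$ with $d=\lceil\log_su\rceil$.

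A *hash* is a pair $(m,\beta)$, where $m\in\mathcal P$ and $\beta:\mathbb F_s^d\to\mathbb F_s$ is an affine function. The set $\mathcal H$ of all hashes has size $k^{O(1)}$. Identify $\mathbb F_s$ with $[s]$. For a fixed hash and $S\subseteq[n]$, define

$$
S_i=\{\,e\bmod m:\ e\in S,\ \beta(e\bmod m)=i\,\}\subseteq V\qquad(i\in[s]).
$$

A $p$-set $A$ is *admissible* for the hash if $\sum_i|A_i|=p$ and $|A_i|\le a$ for all $i$.

Let $A,B$ be disjoint, with $|A|=p$ and $|B|\le q$. A hash is *good* for $(A,B)$ if reduction modulo $m$ is injective on $A\cup B$, and $|A_i|\le a$ and $|B_i|\le c$ for all $i$. In that case $A$ is admissible and $A_i\cap B_i=\emptyset$ for all $i$.

**Lemma 2.** For every such pair $(A,B)$, at least $7/8$ of all hashes are good.

*Proof.* The product of the positive differences between elements of $A\cup B$ is at most $n^{k^2}$. It therefore has at most $k^2\log_2n$ prime divisors. So injectivity fails for at most $1/16$ of the primes in $\mathcal P$.

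Fix any other prime and choose $\beta$ at random. The values of $\beta$ are uniform and pairwise independent. Hence $|A_i|$ has mean $p/s$ and variance at most $p/s$. Chebyshev's inequality gives

$$
\Pr[|A_i|>a]\le \frac{p}{16sk},
\qquad\text{and likewise}\qquad
\Pr[|B_i|>c]\le \frac{q}{16sk}.
$$

The sum of these bounds over all $i$ is $1/16$. ∎

### 2.2 Lists that imitate random sets

A *pattern* is a pair $(X,Y)$ of disjoint subsets of $V$ with $|X|\le a$ and $|Y|\le c$. A set $F$ *separates* the pattern if $X\subseteq F$ and $F\cap Y=\emptyset$.

**Lemma 3.** Let $z\in[1/k,\,1-1/k]$ be a multiple of $1/k^2$. In deterministic time $K$ one can construct a list $\mathcal L_z$ of subsets of $V$ with the following properties.

1. For every pattern $(X,Y)$, the fraction of entries that separate it lies between $(1-\eta)$ and $(1+\eta)$ times $z^{|X|}(1-z)^{|Y|}$.
2. $|\mathcal L_z|\le K$ and $|\mathcal L_z|^s\le K\,z^{-p}(1-z)^{-q}$.

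*Proof.* There are at most $P=(u+1)^{a+c}\le K$ patterns. Take

$$
\ell=\big\lceil 3\eta^{-2}\lceil\log_2(4P)\rceil\, z^{-a}(1-z)^{-c}\big\rceil
$$

independent random subsets of $V$, each containing every element independently with probability $z$.

One random set separates a given pattern with probability

$$
\mu=z^{|X|}(1-z)^{|Y|}\ge z^a(1-z)^c .
$$

By the Chernoff bound, that pattern violates property 1 with probability at most $2e^{-\eta^2\ell\mu/3}\le1/(2P)$. So the expected number of violated patterns is at most $1/2$.

Since $z$ and $1-z$ are at least $1/k$, we have $\ell\le K$ and

$$
\ell^s\le k^{O(s)}\,z^{-p}(1-z)^{-q}\,k^{8s\sqrt k}.
$$

This gives property 2.

To derandomize, use the method of conditional expectations, fixing the $\ell u$ membership bits one at a time, set by set. At each stage, the number of entries separating a given pattern is a known constant plus a Bernoulli variable plus an independent binomial variable. The conditional probability of a violation is thus a sum of $O(\ell)$ explicit rationals, each of bit length $\ell k^{O(1)}$, and can be computed exactly. The total time is polynomial in $\ell$, $P$ and $k$. ∎

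Set $\mathcal F=\mathcal L_x$ and $\mathcal G=\mathcal L_y$. Repeated entries of a list are treated as distinct indices.

### 2.3 The algorithm

Fix a hash. A *cell* is a tuple $C=(C_1,\dots,C_s)$ of list entries. It *contains* $A$ if $A_i\subseteq C_i$ for all $i$. It *avoids* $B$ if $B_i\cap C_i=\emptyset$ for all $i$. For every hash, good or not,

$$
\text{if a cell contains $A'$ and avoids $B$, then } A'\cap B=\emptyset. \tag{3}
$$

Indeed, a common element $e$ would give $e\bmod m\in A'_i\cap B_i$ for some $i$.

For each hash we compute tables $T_0,\dots,T_s$. Table $T_j$ is indexed by $\mathcal G^j\times\mathcal F^{s-j}$. Each entry is either empty or a member of $\mathcal A$.

**Step 1: fill.** Offer every admissible $A\in\mathcal A$ to every cell of $\mathcal F^s$ that contains it. Let $T_0[C]$ be the first set, in the order of $\mathcal A$, among those offered to $C$.

**Step 2: convert.** For $j=1,\dots,s$, compute each entry $T_j[G_1,\dots,G_j,F_{j+1},\dots,F_s]$ as follows. Its *candidates* are the sets

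$$
A=T_{j-1}[G_1,\dots,G_{j-1},F,F_{j+1},\dots,F_s],\qquad F\in\mathcal F,
$$

that satisfy $A_j\subseteq G_j$. Store the first candidate in the order of $\mathcal A$, if there is one.

**Step 3: vote.** Each nonempty entry of $T_s$ gives one vote to the set stored in it.

After all hashes have been processed, output the sets whose total number of votes is at least

$$
\tfrac12\,y^p(1-y)^q\,|\mathcal H|\,|\mathcal G|^s. \tag{4}
$$

### 2.4 Analysis

By induction on $j$, every candidate for a cell of $T_j$ is contained in that cell, and hence so is the stored set. The stored set need not be the first admissible set that the cell contains. The following weaker property is enough.

**Lemma 4.** Let $A$ be essential with witness $B$, and let the hash be good for $(A,B)$. Then $T_s[G_1,\dots,G_s]=A$ for every cell $(G_1,\dots,G_s)\in\mathcal G^s$ that contains $A$ and avoids $B$.

*Proof.* Each $(A_i,B_i)$ is a pattern. By Lemma 3, some $F_i\in\mathcal F$ separates it. Consider the cells

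$$
C^j=(G_1,\dots,G_j,F_{j+1},\dots,F_s),\qquad 0\le j\le s.
$$

Each of them contains $A$ and avoids $B$. By (3), every member of $\mathcal A$ contained in $C^j$ is disjoint from $B$. Since $B$ is a witness, no such member precedes $A$.

As $A$ is admissible, it follows that $T_0[C^0]=A$. If $T_{j-1}[C^{j-1}]=A$, then $A$ is a candidate for $C^j$, and no candidate precedes it. So $T_j[C^j]=A$. Induction on $j$ completes the proof. ∎

*Proof of Proposition 1.*

**Essential sets are kept.** Let $A$ have witness $B$. For a good hash, Lemma 3 shows that the number of cells of $\mathcal G^s$ containing $A$ and avoiding $B$ is at least

$$
\prod_{i=1}^s\Big((1-\eta)\,y^{|A_i|}(1-y)^{|B_i|}\,|\mathcal G|\Big)
\ \ge\ \tfrac34\,y^p(1-y)^q\,|\mathcal G|^s .
$$

By Lemma 4, all these cells vote for $A$. By Lemma 2, at least $7/8$ of the hashes are good. Since $\frac78\cdot\frac34>\frac12$, the set $A$ reaches the threshold (4).

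**Size.** At most $|\mathcal H|\,|\mathcal G|^s$ votes are cast. So at most $2y^{-p}(1-y)^{-q}=R$ sets reach (4).

**Time.** The function $z^p(1-z)^q$ is maximized at $z=y$. By Lemma 3, every table therefore has at most

$$
\max\bigl(|\mathcal F|^s,|\mathcal G|^s\bigr)\le K\,x^{-p}(1-x)^{-q}
$$

cells. Step 2 inspects $|\mathcal F|\le K$ entries per cell. Thus initialization and Steps 2 and 3 cost $K\,x^{-p}(1-x)^{-q}$ per hash.

For Step 1, apply Lemma 3 to the patterns $(A_i,\emptyset)$. An admissible set lies in at most

$$
(1+\eta)^s\,x^p\,|\mathcal F|^s\le K\,(1-x)^{-q}
$$

cells of $\mathcal F^s$. We list these cells by scanning $\mathcal F$ once per coordinate and enumerating the product of the resulting lists. So Step 1 costs $K\,t\,(1-x)^{-q}$ per hash. There are only $k^{O(1)}$ hashes. ∎

### 2.5 Proof of Theorem A

We apply Proposition 1 only to batches of at most $12k^p$ sets. A batch involves at most $12k^{p+1}$ elements. By sorting, we rename these elements into $[12k^{p+1}]$ and order the batch, at cost $k^{O(1)}$ per set. By fact 2, no call discards a set that is essential in the original family.

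Note that

$$
R=2(k/p)^p(1+p/q)^q\le2(e/p)^pk^p<6k^p.
$$

While more than $12k^p$ sets remain, reduce any $12k^p$ of them using $x=1/k$. Since $(1-1/k)^{-q}\le e$, each call costs $Kk^p$. Each call removes at least $6k^p$ sets, so these calls cost $Kt$ in total.

Now make one final call on all remaining sets. Put $x_0=t^{-1/p}$, where $t$ is the original input size. Since $t>R>(k/p)^p$, we have $x_0<p/k$. Let $x$ be the least multiple of $1/k^2$ that is at least $\max(x_0,1/k)$. Then $1/k\le x\le p/k\le1-1/k$ and $x^{-p}\le t$.

Moreover, $(1-x)^{-q}\le e\,(1-x_0)^{-q}$. This is clear if $x=1/k$. Otherwise $x-x_0\le1/k^2$, so $(1-x_0)/(1-x)\le1+1/k$, and the inequality follows.

The final call therefore costs $K\,t\,(1-x_0)^{-q}$. It returns at most $R$ sets, including all essential ones. By fact 1, they form a $q$-representative family. ∎

For $p=q=k/2$ and $t=2^{k+o(k)}$ we have $x_0=1/4+o(1)$. The running time is then $(4/\sqrt3)^{k+o(k)}=O(2.310^k)$.

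## 3. Optimality among separator algorithms

A *separator algorithm* for parameters $(n,p,q,t)$ works as follows.

- It fixes a collection $\mathcal C$ of subsets of $[n]$, possibly at random but independently of the input.
- It reads $A_1,\dots,A_t$ and makes *offers* $(i,F)$, where $A_i\subseteq F\in\mathcal C$. The offers may be chosen in any adaptive way.
- It may discard $A_i$ only if, for every $q$-set $B$ disjoint from $A_i$, it has made an offer $(i,F)$ with $F\cap B=\emptyset$.

Its *cost* is $|\mathcal C|$ plus the number of offers. All other computation is free.

The basic separating-collection algorithm of [1] is of this kind. So is the algorithm of Proposition 1, in which a cell $C$ for the hash $(m,\beta)$ stands for the set $\{e:\ e\bmod m\in C_{\beta(e\bmod m)}\}$.

**Proposition 5.** Let $n\ge2pq$ and $t\ge(k/p)^p$. Suppose a separator algorithm always discards at least $t/2$ sets. On $t$ independent uniformly random $p$-sets, its expected cost is at least $\frac14\,t\,(1-t^{-1/p})^{-q}$.

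*Proof.* Put $x=t^{-1/p}\le p/k$ and $z_F=|F|/n$. Let $\Omega$ be the set of offers.

A uniformly random $q$-set avoids a given $p$-set with probability at least $1-pq/n\ge1/2$. It avoids $F$ with probability at most $(1-z_F)^q$. Apply the union bound to the offers of each discarded set and sum. On every run this gives

$$
\frac t4\le\sum_{(i,F)\in\Omega}(1-z_F)^q .
$$

The offers with $z_F\ge x$ contribute at most $|\Omega|(1-x)^q$.

Now condition on $\mathcal C$ and consider $F\in\mathcal C$ with $z_F<x$. The expected number of input sets inside $F$ is at most $tz_F^p$. The function $z^p(1-z)^q$ is increasing on $[0,p/k]$. So the expected contribution of $F$ is at most

$$
t\,z_F^p(1-z_F)^q\le t\,x^p(1-x)^q=(1-x)^q .
$$

Taking expectations gives $t/4\le(1-x)^q\,\mathbb E\bigl[|\Omega|+|\mathcal C|\bigr]$. ∎

## 4. Linear matroids: proof of Theorem B

### 4.1 Reduction to linear algebra

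Let $\mathbb F$ be the field. For a set $A$ of elements, let $X_A$ be the matrix formed by the corresponding columns of the representation. For a $k\times p$ matrix $X$, let

$$
\pi(X)=\bigl(\det X[I]\bigr)_{I\in\binom{[k]}p}\in\mathbb F^N,
$$

where $X[I]$ consists of the rows indexed by $I$. Write $v_A=\pi(X_A)$.

A family $\mathcal S$ *dominates* $A$ if

$$
v_A\in\operatorname{span}\{v_S:\ S\in\mathcal S,\ w(S)\le w(A)\}.
$$

It dominates a family if it dominates every member. Domination is transitive. We use two facts from the proof of Theorem 1 of [1].

**(F1) A subfamily that dominates $\mathcal A$ is $q$-representative.** Suppose $A$ fits $B$. Extend $B$ to a $q$-set $B'$ such that $A\cup B'$ is a basis. By Laplace expansion, $\det[X\mid X_{B'}]$ is a linear function of $\pi(X)$. It is nonzero at $v_A$, so it is nonzero at $v_S$ for some $S$ in the subfamily with $w(S)\le w(A)$. This $S$ fits $B'$, and hence fits $B$.

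**(F2) A dominating subfamily of $\mathcal S$ with linearly independent vectors can be found with $\tilde O((|\mathcal S|+N)N^{\omega-1})$ operations.** Compute all vectors $v_S$, sort them by weight, and take the lexicographically first basis by fast Gaussian elimination [1, 18]. Call the result $\mathrm{Basis}(\mathcal S)$. It has at most $N$ members.

Domination is unchanged if we apply a common invertible linear map to all vectors $v_A$, or rescale them individually by nonzero scalars. This allows three operations.

- *A common change of coordinates* $X\mapsto QX$, with $Q$ invertible. By the Cauchy–Binet formula, this acts on $\pi(X)$ by an invertible linear map.
- *Column operations* $X\mapsto XW$, with $W$ invertible. These multiply $\pi(X)$ by $\det W$.
- *Duality.* Extend $X$ to an invertible matrix $Z=[X\mid X']$. Let $X^\perp$ be the transpose of the last $q$ rows of $Z^{-1}$. Jacobi's complementary minor identity gives $\det X^\perp[J]=\pm\det X\bigl[[k]\setminus J\bigr]/\det Z$, with a sign that does not depend on $X$.

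By (F1), our task is to find a dominating subfamily of size at most $N$. If $p>q$, replace every $X_A$ by $X_A^\perp$ and exchange $p$ and $q$. So **assume $p\le q$ from now on**.

### 4.2 Evaluating one linear form on many sets

Let $p_1=\lceil p/2\rceil$, $p_2=\lfloor p/2\rfloor$ and $D=\binom{q+p_1}{p_1}$. Call a $k\times p$ matrix *normalized* if its first $p$ rows form the identity matrix.

**Lemma 6.** Given $g\in\mathbb F^N$ and $m$ normalized matrices $X$, all the values $\langle g,\pi(X)\rangle$ can be computed with $\tilde O(D^\omega+mD^{\omega-1})$ operations.

*Proof.* Write $X=[X_1\mid X_2]$, where $X_i$ has $p_i$ columns. Since $X$ is normalized, the nonzero rows of $X_1$ and $X_2$ lie respectively in

$$
U_1=\{1,\dots,p_1\}\cup\{p+1,\dots,k\},\qquad U_2=\{p_1+1,\dots,k\}.
$$

Here $|U_i|=q+p_i$. Let $\alpha_i(X)$ be the vector of minors $\det X_i[I]$ for $I\in\binom{U_i}{p_i}$. Both vectors have length at most $D$ and can be computed with $\tilde O(D)$ operations.

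Laplace expansion along the first $p_1$ columns gives

$$
\langle g,\pi(X)\rangle=\alpha_1(X)^{\mathsf T}H\,\alpha_2(X),
$$

where

$$
H[I,J]=\begin{cases}(-1)^{|\{(i,j)\in I\times J\,:\ i>j\}|}\;g[I\cup J]&\text{if }I\cap J=\emptyset,\\[2pt] 0&\text{otherwise.}\end{cases}
$$

The matrix $H$ does not depend on $X$ and can be built with $\tilde O(D^2)$ operations.

Stack the $m$ rows $\alpha_1(X)^{\mathsf T}$ and multiply the resulting matrix by $H$. This takes $\lceil m/D\rceil$ products of $D\times D$ matrices. Finish with one inner product for each $X$. ∎

**Lemma 7.** $D\le k^{O(1)}N^\theta$.

*Proof.* For $r>0$ let $h(r)=\ln(1+r)+r\ln(1+1/r)$, and let $h(0)=0$. Then $h'(r)=\ln(1+1/r)>0$. The standard entropy bounds on binomial coefficients give

$$
D\le k\binom{q+p_2}{p_2}\le k\,e^{q\,h(p/(2q))},\qquad
N\ge\frac{e^{q\,h(p/q)}}{k+1}.
$$

It therefore suffices to show that $h(r/2)\le\theta\,h(r)$ for $0<r\le1$.

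We have

$$
E(r):=\frac{r\,h'(r)}{h(r)}=\frac1{1+\varphi(r)},
\qquad\text{where}\quad
\varphi(r)=\frac{\ln(1+r)}{r\ln(1+1/r)}.
$$

Using $\ln(1+z)\le z$ twice,

$$
\frac{\varphi'(r)}{\varphi(r)}
=\frac1{(1+r)\ln(1+r)}-\frac1r+\frac1{r(1+r)\ln(1+1/r)}
\ \ge\ \frac1{r(1+r)}-\frac1r+\frac1{1+r}=0 .
$$

So $E$ is nonincreasing. Hence

$$
\ln\frac{h(r)}{h(r/2)}=\int_{1/2}^1E(rz)\,\frac{dz}z
$$

is nonincreasing in $r$. For $r\le1$ this gives $h(r/2)/h(r)\le h(1/2)/h(1)=\theta$. ∎

### 4.3 Finding the undominated sets

Put

$$
M=N^\omega+\min(L,N)\,D^\omega+t\,D^{\omega-1}.
$$

**Lemma 8.** Let $\mathcal I,\mathcal S\subseteq\mathcal A$, and suppose the vectors of $\mathcal I$ are linearly independent. With probability at least $1-\delta$, one can find exactly the members of $\mathcal S$ not dominated by $\mathcal I$, using $\tilde O(M)$ operations.

*Proof.* Sort $\mathcal I=\{I_1,\dots,I_r\}$ by increasing weight. For $A\in\mathcal S$, let $j(A)$ be the number of members of $\mathcal I$ of weight at most $w(A)$. This function takes at most $\min(L,N+1)$ values. One *round* consists of four steps.

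1. Choose a uniformly random $0/1$ matrix $\Gamma$ of size $p\times k$. If its rank is less than $p$, end the round. Otherwise extend it to an invertible matrix $Q$ whose first $p$ rows are $\Gamma$.
2. Compute $\pi(QX_{I_1}),\dots,\pi(QX_{I_r})$ and extend this sequence to a basis of $\mathbb F^N$. Compute the dual basis $f_1,\dots,f_N$.
3. Choose independent uniform bits $\rho_1,\dots,\rho_N$. Compute $g_j=\sum_{i>j}\rho_if_i$ for $0\le j\le r$.
4. For each $A\in\mathcal S$ with $\Gamma X_A$ invertible, form the normalized matrix $\widetilde X_A=QX_A(\Gamma X_A)^{-1}$. Report $A$ if $\langle g_{j(A)},\pi(\widetilde X_A)\rangle\ne0$.

Steps 1–3 cost $\tilde O(N^\omega)$. In step 4, group the sets by $j(A)$ and apply Lemma 6 to each nonempty group. A round therefore costs $\tilde O(M)$.

By the definition of the dual basis, $\mathcal I$ dominates $A$ if and only if

$$
\langle f_i,\pi(QX_A)\rangle=0\qquad\text{for all } i>j(A).
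$$

So a dominated set is never reported. Suppose $A$ is undominated and $\Gamma X_A$ is invertible. Then flipping a suitable bit $\rho_i$ changes the tested value, so $A$ is reported with probability at least $1/2$.

It remains to bound the probability that $\Gamma X_A$ is invertible. Suppose its first $i-1$ rows are independent. Since $X_A$ has rank $p$, the row vectors $\gamma\in\mathbb F^k$ for which $\gamma X_A$ lies in the span of those rows form a subspace of dimension $k-p+i-1$. A subspace of dimension $b$ projects injectively onto some $b$ coordinates, so it contains at most $2^b$ vectors with entries in $\{0,1\}$. Therefore

$$
\Pr[\Gamma X_A\text{ is invertible}]\ge\prod_{i=1}^p(1-2^{-i})>\tfrac14 .
$$

Each round thus reports a given undominated set with probability at least $1/8$. Run $\lceil8\ln(t/\delta)\rceil$ independent rounds and return all reported sets. A union bound finishes the proof. ∎

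### 4.4 Sampling

The next lemma is the standard sampling lemma for matroids [12]. We include its proof.

**Lemma 9.** Form $\mathcal S'$ by keeping each member of $\mathcal S$ independently with probability $1/2$. The expected number of members of $\mathcal S$ not dominated by $\mathcal S'$ is at most $2N$.

*Proof.* Scan $\mathcal S$ in order of increasing weight, tossing each coin when its set is reached. Call a set *fresh* if its vector lies outside the span of the previously sampled vectors. Every undominated set is fresh.

Freshness is determined before the set's own coin is tossed. So the expected number of fresh sets is twice the expected number of sampled fresh sets. The sampled fresh sets have linearly independent vectors, so there are at most $N$ of them. ∎

*Proof of Theorem B.* Let $d=\lceil\log_2t\rceil$. One *trial* proceeds as follows.

Set $\mathcal S_0=\mathcal A$. For $0\le i<d$, obtain $\mathcal S_{i+1}$ from $\mathcal S_i$ by sampling as in Lemma 9. Set $\mathcal S_{d+1}=\mathcal I_{d+1}=\emptyset$. Then, for $i=d,d-1,\dots,0$:

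1. Use Lemma 8 to find the family $\mathcal J_i$ of members of $\mathcal S_i$ not dominated by $\mathcal I_{i+1}$.
2. Abort the trial if $|\mathcal J_i|+\dots+|\mathcal J_d|>20(d+1)N$.
3. Set $\mathcal I_i=\mathrm{Basis}(\mathcal I_{i+1}\cup\mathcal J_i)$.

The trial returns $\mathcal I_0$. By Lemma 8, (F2) and the abort rule, it always costs $\tilde O(M)$.

Suppose no call to Lemma 8 errs. By downward induction and transitivity, each computed $\mathcal I_i$ is a subfamily of $\mathcal S_i$ that dominates $\mathcal S_i$. So if the trial does not abort, $\mathcal I_0$ has at most $N$ members and is $q$-representative by (F1).

In the same event, each computed $\mathcal J_i$ equals the family $\mathcal J_i^*$ of members of $\mathcal S_i$ not dominated by $\mathcal S_{i+1}$. Lemma 9 gives $\mathbb E|\mathcal J_i^*|\le2N$ for $i<d$. Also $\mathbb E|\mathcal J_d^*|\le\mathbb E|\mathcal S_d|\le1$. By Markov's inequality, the probability that no call errs and the trial nevertheless aborts is at most $1/10$.

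Run $\tau=\lceil\log_2(2/\delta)\rceil$ independent trials, with error parameter $\delta/(10\tau(d+1))$ in each call to Lemma 8. Return the result of the first trial that does not abort. Each trial aborts with probability at most $1/5$, so all abort with probability at most $\delta/2$. Some call errs with probability at most $\delta/10$. The total failure probability is therefore less than $\delta$.

The total cost is $\tilde O(M)$, and Lemma 7 turns this into the stated bound. The numerical bounds follow by taking $\omega=2.2501$, for which

$$
\theta(\omega-1)<0.861,\qquad \theta\omega<1.55,\qquad 0.7+\theta\omega<\omega. \qquad\blacksquare
$$

## References

1. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. *J. ACM* 63(4), 2016. Theorem numbers refer to arXiv:1304.4626.
2. H. Shachnai, M. Zehavi. Representative families: a unified tradeoff-based approach. *J. Comput. Syst. Sci.* 82(3), 2016.
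3. J. Nederlof. Weighted $k$-Path and other problems in almost $O^*(2^k)$ deterministic time via dynamic representative sets. FOCS 2025. arXiv:2512.08583.
4. B. Bollobás. On generalized graphs. *Acta Math. Acad. Sci. Hungar.* 16, 1965.
5. L. Lovász. Flats in matroids and geometric graphs. In *Combinatorial Surveys*, Academic Press, 1977.
6. H. Y. Cheung, T. C. Kwok, L. C. Lau. Fast matrix rank algorithms and applications. *J. ACM* 60(5), 2013.
7. A. Storjohann, S. Yang. A relaxed algorithm for online matrix inversion. ISSAC 2015.
8. H. L. Nguyễn. Fast greedy for linear matroids. SODA 2019.
9. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, 2026.
10. A. Amanov, M. van den Berg, J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026, Theorem 1.1.
11. T. Terao. Faster approximate linear matroid intersection. arXiv:2604.11725, 2026.
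12. D. R. Karger. Random sampling and greedy sparsification for matroid optimization problems. *Math. Programming* 82, 1998.
13. M. Nüsken, M. Ziegler. Fast multipoint evaluation of bivariate polynomials. ESA 2004.
14. M. Naor, L. J. Schulman, A. Srinivasan. Splitters and near-optimal derandomization. FOCS 1995.
15. N. Alon, S. Gutner. Balanced families of perfect hash functions and their applications. *ACM Trans. Algorithms* 6(3), 2010.
16. Z. Tuza. Inequalities for two set systems with prescribed intersections. *Graphs Combin.* 3, 1987.
17. F. J. MacWilliams, N. J. A. Sloane. *The Theory of Error-Correcting Codes.* North-Holland, 1977.
18. H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Inf. Comput.* 243, 2015.
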